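\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\hp}{\widehat{p}}
\newcommand{\tq}{\widetilde{q}}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{Robust Sparse Mean Estimation via a Convex Program on Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two algorithmic theorems of Diakonikolas, Kane,
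Karmalkar, Pensia and Pittas on estimating a mean in $k$-sparse directions from
$\eps$-corrupted samples with unknown covariance. When the $t$-th moments are
certifiably bounded and the tails are subexponential, the error is
$O(\eps^{1-1/t})$ with $(tk\log d)^{O(t)}/\eps^{2-2/t}$ samples. For Gaussians,
the error is $O(\eps\sqrt{\log(1/\eps)})$ with $O(k^4\log^5(d)/\eps^2)$ samples.
Our estimator solves one convex program over weights on points and on pairs of
points, and then averages the points of weight at least $2/3$, as in the usual
rounding of the vertex cover linear program. Its analysis takes place in one
dimension. It needs no pseudoexpectations, no sum-of-squares proof of
identifiability, and no iteration.
\end{abstract}

\section{Introduction}

Algorithmic robust statistics, which began with \cite{DKKLMS16,LRV16}, looks for
efficient estimators whose error does not grow with the dimension when a
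constant fraction of the data is adversarial. We use the following model.

\begin{definition}[Strong Contamination]
Let $X_1,\dots,X_m$ be i.i.d.\ samples from a distribution $D$ on $\R^d$. We
call $Y_1,\dots,Y_m$ an \emph{$\eps$-corrupted sample} from $D$ if the set
$G=\{i:Y_i=X_i\}$ has at least $(1-\eps)m$ elements. The other $Y_i$ are
arbitrary and may depend on all of the $X_i$.
\end{definition}

Let $\cU_k$ be the set of unit vectors with at most $k$ nonzero coordinates, and
let $\|x\|_{2,k}=\max_{v\in\cU_k}\iprod{v,x}$. The task is to estimate the mean
$\mu$ of $D$ in this norm from $\poly(k,\log d,1/\eps)$ samples. Diakonikolas,
Kane, Karmalkar, Pensia and Pittas \cite{DKKPP22a} were the first to achieve
error $o(\sqrt\eps)$ efficiently without knowing the covariance. They apply the
sum-of-squares (SoS) hierarchy to a polynomial system whose variables stand for
the clean sample, and they carry out the statistical argument inside the SoS
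proof system. We show that a direct convex relaxation is enough.

\subsection{Our Results}

Throughout, $d\ge2$, $1\le k\le d$, $0<\gamma\le 1/10$, and $C$ is a
sufficiently large constant. We say that $D$ has subexponential tails if
$\|\iprod{v,X-\mu}\|_{L_p}\le cp$ for $X\sim D$, all unit vectors $v$ and all
integers $p\geq1$, where $c$ is a universal constant.

\begin{theorem}[Certifiably Bounded Moments]\label{thm:moments}
Let $t\ge2$ be even and $0<\eps\le1/8$. Let $D$ have mean $\mu$, subexponential
tails, and $t$-th moments certifiably bounded by $M$ in $k$-sparse directions
(Definition~\ref{def:cert}). Given $\eps,k,t$ and an $\eps$-corrupted sample from
$D$ of size
\[
m\ \ge\ \big(Ct^2\log(d/\gamma)\big)^{2t+1}\,k^t\,\max(1,M^{-2})\,/\,\eps^{2-2/t},
\]
Algorithm~\ref{alg} runs in time $\poly(m,d^t)$. With probability at least
$1-\gamma$, its output satisfies
$\|\widehat\mu-\mu\|_{2,k}=O(M^{1/t}\eps^{1-1/t})$.
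\end{theorem}

Taking $\gamma=1/(10d)$ gives the main theorem of \cite[Theorem~1.4]{DKKPP22a}.
There $t$ is a power of two, $M$ is part of the input, and the running time is
$\poly((md)^{t^2})$. The constant in our error bound is absolute. With one more
term in the program, the same method handles Gaussians.

\begin{theorem}[Gaussians with Unknown Covariance]\label{thm:gauss}
Let $0<\eps<\eps_0$ for a small absolute constant $\eps_0$, and let $\Sigma$ be
positive semidefinite. There is an algorithm that takes $\eps,k$ and an
$\eps$-corrupted sample from $\cN(\mu,\Sigma)$ of size
$m\ge Ck^4\log^5(d/\gamma)/\eps^2$, and runs in time $\poly(md)$. With
probability at least $1-\gamma$, its output satisfies
$\|\widehat\mu-\mu\|_{2,k}=O\big(\eps\sqrt{\log(1/\eps)}\big)\sqrt{\|\Sigma\|_2}$.
\end{theorem}

This implies \cite[Theorem~1.7]{DKKPP22a}, in which the dependence of the error
on $\eps$ is stated as $\tilde O(\eps)$. We do not revisit the lower bounds of
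that paper.

\subsection{Overview of Techniques}

\paragraph{Bounded Moments}
It is enough to find a large subset of the data with small central moments in
sparse directions. Given weights $w_i$ on the points, the weighted central
moment is not convex in $w$, because the center moves with $w$. The moment of
pairwise differences, $\E_{ij}[w_iw_j\iprod{v,Y_i-Y_j}^t]$, has no center, and
it becomes linear once we replace $w_iw_j$ by a variable
$u_{ij}\ge w_i+w_j-1$. This is the covering constraint of the vertex cover
linear program: a pair can be discounted only by discounting its endpoints. Any
two points of weight at least $2/3$ have $u_{ij}\ge1/3$, so thresholding loses
only a factor of $3$ in the moment and in the number of deleted points. The
result is an actual subset with small moments, and H\"older's inequality
finishes the proof.

The program bounds the moment by a certified part plus a form with small
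coefficients. The second part absorbs the sampling error, and we evaluate it
only at actual sparse vectors. Thus we never have to reason about sparsity
inside the proof system.

\paragraph{Gaussian Inliers}
Here we minimize the fourth cumulant of the pairwise differences. One polynomial
identity shows that the uncorrupted points give value $O(\eps)$. In any fixed
direction, the bulk of the data has nearly Gaussian moments, so a small cumulant
forces the tails to have fourth moment $\tilde O(\eps)$. The rounding is
unchanged. The program is homogeneous, so the scale of $\Sigma$ need not be
estimated.

\subsection{Prior and Related Work}

Robust estimation under certifiably bounded moments originates in
\cite{KS17,HL18}. The proof of Theorem~\ref{thm:moments} in \cite{DKKPP22a}
encodes the existence of a certificate by polynomial constraints, relaxes these
constraints a second time, and derives identifiability from SoS versions of the
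H\"older and triangle inequalities. From that paper we take the definition of
certifiability and the idea of controlling the empirical moments entry by entry.
Lemma~\ref{lem:conc} is the argument of its Lemma~C.1, which we need only for
moments about the true mean. Entrywise control was used earlier for second
moments in \cite{BDLS17}.

The work closest to ours is the difference-of-pairs filter of \cite{DKKPP22b}
for list-decodable sparse mean estimation, from which we take the use of a graph
of pairs to avoid centering. That algorithm repeatedly obtains a filtering
polynomial from SoS duality, deletes pairs at random, and finally extracts a set
of points from the surviving graph by a combinatorial argument. Our covering
constraints replace all three steps. Running times of the form $\poly(m,d^t)$
for related problems appear there and in \cite{ST21}.

For Gaussians, \cite{DKKPP22a} builds on \cite{KMZ22}, using resilience
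conditions on points and pairs, estimation lemmas for pseudoexpectations, added
noise and Lepskii's method. We use none of these tools. We do use the insight of
\cite{KMZ22} that a sharp kurtosis bound gives error $\tilde O(\eps)$, and that
lower bounds on the moments of subsamples need not be certified.

Other methods handle the moving center by alternating between the weights and
the center \cite{CDG19,DLV21}, or by analyzing the nonconvex objective directly
\cite{ZJS22,ORT26}. The method of \cite{DLV21} also thresholds its weights. The
inequality $u_{ij}\ge w_i+w_j-1$ is McCormick's \cite{McC76}, threshold rounding
for vertex cover is classical \cite{Hoc82}, and Lemma~\ref{lem:means} is a form
of the standard resilience argument \cite{SCV18}. We have not seen these
combined into a single convex program for robust mean estimation.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:cert} treats
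certifiability and sampling. Sections~\ref{sec:moments} and~\ref{sec:gauss}
prove Theorems~\ref{thm:moments} and~\ref{thm:gauss}, respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation}
We write $\E_i$ and $\E_{ij}$ for uniform averages over $[m]$ and $[m]^2$. For
$J\subseteq[m]$, we write $\bar y_J$ for the average of $(y_i)_{i\in J}$. For
$X\sim D$, the population and empirical moments about $\mu$ are the forms
\[
p_r(v)=\E\iprod{v,X-\mu}^r,\qquad \hp_r(v)=\E_i\iprod{v,X_i-\mu}^r .
\]
For a form $f$ of degree $r$, let $\|f\|_\infty$ be the least value of
$\max_T|f_T|$ over all representations
$f(v)=\sum_{T\in[d]^r}f_T\,v_{T_1}\cdots v_{T_r}$. This is a norm, it satisfies
$\|fg\|_\infty\le\|f\|_\infty\|g\|_\infty$, and
\begin{equation}\label{eq:l1}
|f(v)|\le\|f\|_\infty\|v\|_1^r\le k^{r/2}\|f\|_\infty\qquad\text{for all }v\in\cU_k .
\end{equation}

\paragraph{Probability Facts}
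We use two textbook results, the second only for Gaussians.

\begin{fact}[Marcinkiewicz--Zygmund; see \cite{RL01}]\label{fact:mz}
If $\xi_1,\dots,\xi_m$ are i.i.d.\ with mean zero and $\ell\ge2$, then
$\|\E_i\xi_i\|_{L_\ell}=O(\sqrt{\ell/m})\,\|\xi_1\|_{L_\ell}$.
\end{fact}

\begin{fact}[VC inequality; see {\cite[Section~8.3]{Ver18}}]\label{fact:vc}
Draw $m$ i.i.d.\ points from a distribution on $\R^k$. With probability at least
$1-\delta$, the empirical and true measures of every halfspace differ by
$O\big(\sqrt{(k+\log(1/\delta))/m}\big)$.
\end{fact}

\subsection{SoS Preliminaries}

The sparsity axioms of \cite{DKKPP22a}, in variables $v,z\in\R^d$, are
\[
z_j^2=z_j\quad\text{and}\quad v_jz_j=v_j\quad(j\in[d]),\qquad
\textstyle\sum_jz_j=k,\qquad \sum_jv_j^2=1 .
\]
Fix a degree bound $\Delta=O(t)$ with $\Delta\ge2t$. We write $f\preceq g$ if
$g-f$ is a sum of squares plus polynomial multiples of the axioms, with every
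term of degree at most $\Delta$. Such relations can be added, chained and
multiplied by nonnegative numbers. Every $v\in\cU_k$ extends to a solution of
the axioms, so $f\preceq g$ implies $f(v)\le g(v)$ on $\cU_k$. Writing the sum of
squares with a Gram matrix makes $f\preceq g$ a semidefinite constraint of size
$d^{O(t)}$ on the coefficients of $f$ and $g$.

\paragraph{Numerical Precision}
We follow the conventions of \cite{DKKPP22a}. The samples, the parameters and the
assumed certificate have bit complexity at most $B$, and running times suppress
a factor $\poly(B)$. With the bound $B=\poly(m^t,d^t)$ allowed there, our total
time is $(md)^{O(t)}$. We also write as if semidefinite programs were solved
exactly. In fact the ellipsoid method \cite{GLS88}, run in a ball of radius
$2^{\poly(B,m,d^t)}$, achieves feasibility and optimality up to
$2^{-\poly(B,m,d^t)}$. This error is negligible for us: we compare the output
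with one explicit feasible point, and we use its SoS identity only by evaluating
it at points of $[-1,1]^{2d}$.

\section{Certifiable Moment Bounds and Sampling}\label{sec:cert}

\begin{definition}[{\cite[Definition~3.2]{DKKPP22a}}]\label{def:cert}
Let $M>0$ and let $t$ be even. The $t$-th moments of $D$ are \emph{certifiably
bounded by $M$ in $k$-sparse directions} if $p_t^2\preceq M^2$.
\end{definition}

Since $2M(M-p_t)=(M^2-p_t^2)+(M-p_t)^2$, the definition implies
\begin{equation}\label{eq:cert}
p_t\preceq M .
\end{equation}

\begin{lemma}[Entrywise Concentration]\label{lem:conc}
Let $r\ge1$ and $\ell=\lceil r\log(d/\gamma)\rceil$. Suppose that every
coordinate of $X-\mu$ has $L_{r\ell}$ norm at most $K$. Then, with probability
at least $1-\gamma$, we have $\|\hp_r-p_r\|_\infty=O(K^r\sqrt{\ell/m})$.
\end{lemma}

\begin{proof}
Each entry of $(X-\mu)^{\otimes r}$ has $L_\ell$ norm at most $K^r$, by
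H\"older's inequality. By Fact~\ref{fact:mz}, the deviation of its empirical
mean from its expectation has $L_\ell$ norm $O(K^r\sqrt{\ell/m})$. By Markov's
inequality, the deviation exceeds $e$ times this norm with probability at most
$e^{-\ell}\le\gamma/d^r$. Take a union bound over the $d^r$ entries.
\end{proof}

In the setting of Theorem~\ref{thm:moments}, apply the lemma for $r=1$ and
$r=t$, each time with failure probability $\gamma/2$ and
$K=O(t^2\log(d/\gamma))$. For the stated $m$, both deviations are at most
$k^{-t/2}\min(1,M)\,\eps^{1-1/t}$. Note that
$\hp_1(v)-p_1(v)=\iprod{v,\E_iX_i-\mu}$. Hence, by \eqref{eq:l1}, with
probability at least $1-\gamma$,
\begin{equation}\label{eq:event}
\|\hp_t-p_t\|_\infty\le Mk^{-t/2}
\qquad\text{and}\qquad
\|\E_iX_i-\mu\|_{2,k}\le M^{1/t}\eps^{1-1/t}.
\end{equation}

\section{Robust Sparse Mean Estimation with Bounded Moments}\label{sec:moments}

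For pair weights $u=(u_{ij})$, define the form
\begin{equation}\label{eq:F}
F(v)=\E_{ij}\big[u_{ij}\iprod{v,Y_i-Y_j}^t\big].
\end{equation}

\begin{algorithm}[ht]
\caption{Robust Sparse Mean Estimation}\label{alg}
\begin{enumerate}
\item Over $w\in[0,1]^m$, $u\in[0,1]^{m\times m}$, $\lambda\in\R$ and forms $g$ of
degree $t$, minimize $\lambda+k^{t/2}\|g\|_\infty$ subject to
\[
\E_iw_i\ge1-\eps,\qquad u_{ij}\ge w_i+w_j-1\ \ (i,j\in[m]),\qquad F\preceq\lambda+g .
\]
\item Let $I=\{i:w_i\ge2/3\}$, and return the average $\widehat\mu$ of
$(Y_i)_{i\in I}$.
\end{enumerate}
\end{algorithm}

The coefficients of $F$ are linear in $u$, so Step 1 is a semidefinite program
of size $\poly(m,d^t)$. Let $\Lambda$ denote its value.

\begin{lemma}[Rounding]\label{lem:round}
The computed solution satisfies $F(v)\le\Lambda$ for all $v\in\cU_k$. Moreover,
$|I|\ge(1-3\eps)m$, and $u_{ij}\ge1/3$ for all $i,j\in I$.
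\end{lemma}

\begin{proof}
By \eqref{eq:l1}, $F(v)\le\lambda+g(v)\le\Lambda$. We have
$\E_i[1-w_i]\le\eps$, and $1-w_i>1/3$ outside $I$, which gives the bound on
$|I|$. On $I\times I$ we have $u_{ij}\ge2/3+2/3-1$.
\end{proof}

\begin{lemma}[Comparing Means]\label{lem:means}
Let $y_1,\dots,y_m\in\R$, and let $J\subseteq S\subseteq[m]$ with $|J|\ge m/2$
and $|S\setminus J|\le\eta m$. Then
\[
|\bar y_S-\bar y_J|\le4\eta^{1-1/t}
\Big(\frac1{m^2}\sum_{i\in S\setminus J}\ \sum_{j\in J}|y_i-y_j|^t\Big)^{1/t}.
\]
\end{lemma}

\begin{proof}
We have $\bar y_S-\bar y_J=\frac1{|S||J|}\sum_{i\in S}\sum_{j\in J}(y_i-y_j)$,
and $|S||J|\ge m^2/4$. The terms with $i\in J$ cancel. Apply H\"older's
inequality to the remaining terms, of which there are at most $\eta m^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

Assume \eqref{eq:event}. We first bound $\Lambda$. Expand $(2a)^t+(2b)^t$ in
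powers of $a+b$ and $a-b$ to get
\[
2^{t-1}(a^t+b^t)-(a-b)^t=\sum_{l=0,2,\dots,t-2}\binom tl(a+b)^{t-l}(a-b)^l ,
\]
which is a sum of squares. Substitute $a=\iprod{v,X_i-\mu}$ and
$b=\iprod{v,X_j-\mu}$, average over $i$ and $j$, and use \eqref{eq:cert}:
\begin{equation}\label{eq:P}
P:=\E_{ij}\iprod{v,X_i-X_j}^t\ \preceq\ 2^t\hp_t\ \preceq\ 2^tM+2^t(\hp_t-p_t).
\end{equation}
For $w_i=\one(i\in G)$ and $u_{ij}=w_iw_j$, the form $F$ is $P$ with some squares
removed. These weights are therefore feasible with $\lambda=2^tM$ and
$g=2^t(\hp_t-p_t)$, and \eqref{eq:event} gives $\Lambda\le2^{t+1}M$. By
\eqref{eq:l1} and \eqref{eq:P}, we also have $P(v)\le2^{t+1}M$ on $\cU_k$.

Now consider the computed solution. Fix $v\in\cU_k$, and put
$x_i=\iprod{v,X_i}$, $y_i=\iprod{v,Y_i}$ and $J=I\cap G$. By
Lemma~\ref{lem:round}, $|J|\ge(1-4\eps)m\ge m/2$ and
\[
\frac1{m^2}\sum_{i,j\in I}(y_i-y_j)^t\le3F(v)\le3\cdot2^{t+1}M .
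\]
Apply Lemma~\ref{lem:means} to the $y_i$ with $S=I$ and $\eta=\eps$, and to the
$x_i$ with $S=[m]$ and $\eta=4\eps$. Since $\bar y_J=\bar x_J$, we obtain
\[
|\bar y_I-\bar x_{[m]}|
\le4\eps^{1-1/t}(3\cdot2^{t+1}M)^{1/t}+4(4\eps)^{1-1/t}(2^{t+1}M)^{1/t}
=O(M^{1/t}\eps^{1-1/t}).
\]
The left side is $|\iprod{v,\widehat\mu-\E_iX_i}|$. The second bound in
\eqref{eq:event} completes the proof. \qed

\section{Near-optimal Error for Gaussian Inliers}\label{sec:gauss}

Let $e=(i,j)$ and $e'$ range over $[m]^2$, and let
$q_e=\iprod{v,Y_i-Y_j}^2$. We run Algorithm~\ref{alg} with $t=4$, with additional
variables $\omega_{ee'}$ satisfying $0\le\omega_{ee'}\le\min(u_e,u_{e'})$, and
with \eqref{eq:F} replaced by
\[
F=\E_e\big[u_eq_e^2\big]-3\E_{e,e'}\big[\omega_{ee'}q_eq_{e'}\big].
\]
This is a semidefinite program of size $\poly(md)$, and Lemma~\ref{lem:round}
holds with the same proof.

If $\Sigma=0$, then most data points equal $\mu$, and we return the majority
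point. Otherwise we may assume in the analysis that $\|\Sigma\|_2=1$, because
rescaling the data only rescales $F$, $\lambda$ and $g$. Put
$s=2v^\top\Sigma v$.

We will use the following expansion twice. For $J\subseteq[m]$ and
$n_r=\frac1m\sum_{i\in J}a_i^r$,
\begin{equation}\label{eq:expand}
\frac1{m^2}\sum_{i,j\in J}(a_i-a_j)^2=2n_0n_2-2n_1^2,\qquad
\frac1{m^2}\sum_{i,j\in J}(a_i-a_j)^4=2n_0n_4-8n_1n_3+6n_2^2 .
\end{equation}
At the Gaussian moments $(p_0,\dots,p_4)=(1,\,0,\,s/2,\,0,\,3s^2/4)$, the two
right sides equal $s$ and $3s^2$.

\subsection{Deterministic Conditions and the Value of the Program}

For $m\ge Ck^4\log^5(d/\gamma)/\eps^2$, the following hold with probability at
least $1-\gamma$.
\begin{enumerate}
\item[(a)] $\|\hp_r-p_r\|_\infty\le\eps/k^2$ for $r=1,2,3,4$.
\item[(b)] For every $v\in\cU_k$, the empirical distribution function of the
numbers $\iprod{v,X_i-\mu}$ is uniformly within $\eps$ of the distribution
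function of $\cN(0,v^\top\Sigma v)$.
\end{enumerate}
Condition (a) is Lemma~\ref{lem:conc} with $K=O(\sqrt{\log(d/\gamma)})$.
Condition (b) is Fact~\ref{fact:vc} with a union bound over at most $d^k$
supports. We assume both from now on.

\begin{lemma}\label{lem:value}
The value of the program is $\Lambda=O(\eps)$.
\end{lemma}

\begin{proof}
Take $w_i=\one(i\in G)$, $u_{ij}=w_iw_j$ and $\omega_{ee'}=u_eu_{e'}$. With
$\tq_e=\iprod{v,X_i-X_j}^2$, we have
$F=\E_e[u_e\tq_e^{\,2}]-3(\E_e[u_e\tq_e])^2$. Define
\[
g=\big(\E_e[\tq_e^{\,2}]-3s^2\big)-6s\big(\E_e[\tq_e]-s\big).
\]
Expanding the two squares below verifies the identity
\[
F=g+9s^2\,\E_e[1-u_e]-\E_e\big[(1-u_e)(\tq_e-3s)^2\big]-3\big(\E_e[u_e\tq_e]-s\big)^2 .
\]
The form $4\|v\|_2^4-s^2=(2\|v\|_2^2-s)(2\|v\|_2^2+s)$ is a product of two sums
of squares, so $s^2\preceq4$. Since $\E_e[1-u_e]\le2\eps$, we get
$F\preceq72\eps+g$.

Apply \eqref{eq:expand} with $J=[m]$ and $a_i=\iprod{v,X_i-\mu}$, so that
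$n_r=\hp_r$. The forms $s,p_1,\dots,p_4$ have norm $O(1)$, and
$\|\cdot\|_\infty$ is submultiplicative. So by (a), both differences in the
definition of $g$ have norm $O(\eps/k^2)$. Hence
$\Lambda\le72\eps+k^2\|g\|_\infty=O(\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

Consider the computed solution, and fix $v\in\cU_k$. Now $q_e$ and $s\le2$ are
numbers. Put
\[
y_i=\iprod{v,Y_i-\mu},\qquad R=\sqrt{2\log(1/\eps)},\qquad J=\{i\in I:|y_i|\le R\}.
\]

\paragraph{The Bulk}
Let $\xi\sim\cN(0,s/2)$. We claim that
\begin{equation}\label{eq:bulk}
n_r:=\frac1m\sum_{i\in J}y_i^r=\E[\xi^r]+O(\eps R^r)\qquad(r=0,\dots,4).
\end{equation}
Let $\phi(x)=x^r\one(|x|\le R)$, a function of total variation at most $4R^r$.
First, $|n_r-\E_i\phi(y_i)|\le3\eps R^r$, because $I$ omits at most $3\eps m$
indices. Second, by (b), the distribution functions of the $y_i$ and of $\xi$
differ by at most $2\eps$. Integration by parts then gives
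$|\E_i\phi(y_i)-\E\phi(\xi)|\le8\eps R^r$. Third,
$|\E\phi(\xi)-\E[\xi^r]|=O(R^re^{-R^2/2})=O(\eps R^r)$, because $\xi$ has variance
at most $1$. This proves \eqref{eq:bulk}.

Call a pair \emph{inner} if it lies in $J\times J$, and \emph{outer} otherwise.
By \eqref{eq:bulk} and \eqref{eq:expand},
\[
\E_e[\one_{\rm outer}]=O(\eps),\qquad
\E_e[\one_{\rm inner}\,q_e]=s+O(\eps R^2),\qquad
\E_e[\one_{\rm inner}\,q_e^2]=3s^2+O(\eps R^4).
\]

\paragraph{The Tails}
We show that $b:=\E_e[\one_{\rm outer}\,u_eq_e^2]$ is $O(\eps R^4)$. The
constraints give $\E_e[1-u_e]\le\E_{ij}[2-w_i-w_j]\le2\eps$, and inner pairs have
$q_e^2\le16R^4$. Therefore
\[
\E_e[u_eq_e^2]\ge b+3s^2-O(\eps R^4).
\]
Next use $\omega_{ee'}\le\sqrt{u_eu_{e'}}$, and apply Cauchy--Schwarz to the
outer pairs:
\[
\E_{e,e'}[\omega_{ee'}q_eq_{e'}]\le\big(\E_e[\sqrt{u_e}\,q_e]\big)^2
\le\big(s+O(\eps R^2)+O(\sqrt{\eps b})\big)^2
\le s^2+O\big(\eps R^4+\sqrt{\eps b}+\eps b\big).
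\]
By Lemmas~\ref{lem:round} and~\ref{lem:value}, $F(v)\le O(\eps)$. The terms
$3s^2$ cancel, leaving $b\le O(\eps R^4+\sqrt{\eps b}+\eps b)$. For $\eps$ below
a small constant, $O(\sqrt{\eps b}+\eps b)\le b/2+O(\eps)$. Hence
$b=O(\eps R^4)$.

\paragraph{The Mean}
Every pair in $(I\setminus J)\times J$ is outer and has $u_e\ge1/3$. Also
$|J|=n_0m=(1-O(\eps))m$. Lemma~\ref{lem:means} with $S=I$ and $t=4$ gives
\[
|\bar y_I-\bar y_J|\le O(\eps^{3/4})\,(3b)^{1/4}=O(\eps R).
\]
By \eqref{eq:bulk}, $|\bar y_J|=|n_1|/n_0=O(\eps R)$. Thus
$|\iprod{v,\widehat\mu-\mu}|=|\bar y_I|=O(\eps\sqrt{\log(1/\eps)})$ for every
$v\in\cU_k$. \qed

\end{document}
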